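# A short proof of the Gravner–Kolesnik theorem on transitive closure in a polluted environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravner and Kolesnik studied transitive closure started from a connected bounded-degree graph and restricted to a random set of arcs of density $p$. They showed that it passes from sparse to full occupation at $p=(\log n)^{-1/2+o(1)}$. We give a short, self-contained proof. Each direction needs one lemma, and the only probabilistic tools are independence and the union bound.

## 1. Introduction

Let $G$ be an undirected graph on $n$ vertices. An *arc* $x\to y$ is an ordered pair of distinct vertices, and its *length* is their distance in $G$. Both orientations of each edge of $G$ are *initial* arcs. Every other arc $e$ is independently *open* with probability $p_e$, and *closed* otherwise. An arc is *allowed* if it is initial or open.

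At time $0$ the initial arcs are occupied. An allowed arc $x\to y$ is occupied at time $s+1$ if, for some $z$, both $x\to z$ and $z\to y$ are occupied at time $s$. Occupied arcs stay occupied, and "occupied" without a time means eventually occupied. A vertex set is *saturated* if every allowed arc inside it is occupied. Logarithms are natural, and "a.a.s." means with probability tending to $1$ as $n\to\infty$.

**Theorem 1.**

1. *For every integer $D\ge1$ and every $\alpha>0$ there is $c>0$ with the following property. If $G$ has maximum degree at most $D$ and all $p_e\le c/\sqrt{\log n}$, then a.a.s. no arc longer than $\alpha\log n$ is occupied.*
2. *If $G$ is connected and all $p_e\ge 4\log\log n/\sqrt{\log n}$, then a.a.s. every open arc is occupied.*

### Previous work

For equal $p_e$, and with an unspecified constant in place of $4$, this is the main theorem of Gravner and Kolesnik [5, Theorem 1.1]. Their Theorem 5.5 gives part 2 for all connected graphs and any constant greater than $4$.

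I know of no other proof and no better bounds. Cohen Antonir, Peled, Shapira, Tyomkyn and Zhukovskii [4, §1.3] quote the undirected version and sketch the subcritical argument for paths, referring to [5] for details. Archer et al. [2] sharpen the results of [5] on a different case, the one-way path (Catalan percolation).

### What is new

The contribution is the proof. Allowing unequal $p_e$ comes at no extra cost. Two underlying mechanisms are taken from [5]: a long occupied arc forces many triangles, and saturation spreads from a star through connected neighbourhoods. Three changes remove most of the machinery around them.

- **Recursive witnesses.** We define the witness of an arc as the union of the witnesses of its two parents, as in [3]. Its properties then follow from one induction. This replaces the minimal vertex sets, the case analysis of "horns" and the slowed-down process of [5, Lemmas 2.1–2.4].

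- **Independence from orientation.** Arcs leaving different vertices are independent, and so are arcs entering different vertices. In part 1, applying this to a matching replaces the search for disjoint horns and the van den Berg–Kesten inequality. In part 2, it gives $n$ independent trials for a star, however much the stars overlap. No decomposition into subtrees is needed.

- **Growth from one seed.** We find the star first, and then add one vertex at a time using fresh randomness (the standard sprinkling device). The failure probabilities are summable. This replaces the two-scale construction, the FKG computation, the binomial tail bounds and the separate monotonicity argument of [5, §5].

Sections 2 and 3 contain the whole proof of Theorem 1 and use no outside results. Section 4 is a supplement that also recovers the three-regime theorem for the path [5, Theorem 1.2]. Throughout, $n$ is large.

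## 2. Proof of part 1

Let $ab$ be an edge of $G$. A vertex $w\ne a,b$ is an *out-apex* of $ab$ if $a\to w$ and $b\to w$ are both allowed and at least one of them is open. An *in-apex* is defined in the same way, using $w\to a$ and $w\to b$.

Write $|F|$ for the number of edges of a graph $F$. A *$k$-witness* is a connected subgraph $F\subseteq G$ with $k<|F|\le 2k$ in which every edge has an out-apex or an in-apex in $V(F)$.

**Lemma 2.** *Let $k\ge1$. If an arc of length greater than $k$ is occupied, then there is a $k$-witness.*

*Proof.* We assign a subgraph $F_e\subseteq G$ to each occupied arc $e$, in order of occupation. If $e$ is initial, $F_e$ is its underlying edge. Otherwise $e=x\to y$ is open. Choose *parents* $x\to z$ and $z\to y$ that were occupied earlier, and put
$$F_e=F_{x\to z}\cup F_{z\to y}.$$
By induction, $F_e$ is connected and contains both ends of $e$. In particular, $|F_e|$ is at least the length of $e$.

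If $e$ is not initial, then every edge of $F_e$ has an apex in $V(F_e)$. For edges coming from a non-initial parent, this holds by induction. If the parent $x\to z$ is initial, then $y$ is an out-apex of $xz$. If the parent $z\to y$ is initial, then $x$ is an in-apex of $zy$.

Now take an earliest occupied arc $e$ with $|F_e|>k$. It is not initial, and each parent contributes at most $k$ edges, so $F_e$ is a $k$-witness. (This last step is the doubling argument of Aizenman and Lebowitz [1].) ∎

Put
$$p=\frac{c}{\sqrt{\log n}},\qquad t=\Big\lfloor\frac{\alpha\log n}{4D}\Big\rfloor,\qquad k=4Dt\le\alpha\log n .$$
By Lemma 2, it suffices to show that a.a.s. there is no $k$-witness.

Fix a connected $F\subseteq G$ with $k<|F|\le2k$. A given edge $ab$ of $F$ has an out-apex in $V(F)$ with probability at most
$$\rho=4Dp+2kp^2\le 2\alpha c^2+o(1).$$
Indeed, at most $2D$ vertices are adjacent in $G$ to $a$ or $b$, and each is an out-apex with probability at most $2p$. Each of the at most $2k$ other candidates needs two open arcs. The same bound holds for in-apexes.

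Since $|F|>4Dt$ and degrees are at most $D$, we can greedily fix a matching of $2t$ edges in $F$. If $F$ is a $k$-witness, then some $t$ of these edges all have out-apexes in $V(F)$, or some $t$ all have in-apexes in $V(F)$.

Whether $ab$ has an out-apex in $V(F)$ depends only on arcs leaving $a$ or $b$. These events are therefore independent over the edges of the matching. The same holds for in-apexes, using entering arcs. Hence
$$\mathbb P(F\text{ is a $k$-witness})\le 2\binom{2t}{t}\rho^t\le(4\rho)^t .$$

Each candidate $F$ is the trace of a walk of $4k$ steps in $G$: take an Euler tour of $F$ with every edge doubled, and pad it by moving back and forth along an edge of $F$. So there are at most $nD^{4k}$ candidates, and
$$\mathbb P(\text{there is a $k$-witness})\le n\,\big(4D^{16D}\rho\big)^t. \tag{1}$$
Choose $c=c(D,\alpha)$ so small that $4D^{16D}\rho\le e^{-8D/\alpha}$ for large $n$. Then (1) is at most $ne^{-8Dt/\alpha}=O(1/n)$. This proves part 1. ∎

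## 3. Proof of part 2

The lemma for this part is a variant of the classical cut bound for connectivity of a random graph.

**Lemma 3.** *Colour each arc green independently with probability $q$. Let $U$ be a set of $j$ vertices, let $u,x\in U$ be distinct, and let $v\notin U$. With probability at least $1-2je^{-q^2j/3}$, there is a green directed path from $u$ to $x$ inside $U$ such that $v\to w$ is green for every interior vertex $w$ of the path.*

*Proof.* Condition on the set
$$N=\{u,x\}\cup\{w\in U: v\to w\text{ is green}\},$$
and put $m=|N|$. This reveals nothing about arcs inside $U$.

If $N$ contains no green path from $u$ to $x$, then it splits into parts $A\ni u$ and $B\ni x$ with no green arc from $A$ to $B$. There are at most $2j^{i-1}\le j^i$ splits whose smaller part has size $i$, and each has at least $im/2$ arcs from $A$ to $B$. So the conditional probability of failure is at most $\sum_{i\ge1}\sigma^i$, where $\sigma=je^{-qm/2}$. It is therefore at most $2\sigma$: sum the series if $\sigma\le1/2$, and otherwise the bound is trivial.

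Finally, $m$ is at least the number of green arcs from $v$ to $U$, which is binomial with parameters $j$ and $q$. Since $1-e^{-q/2}\ge q/3$ for $q\in[0,1]$,
$$\mathbb E[2\sigma]\le 2j\big(1-q+qe^{-q/2}\big)^j\le 2je^{-q^2j/3}.\qquad ∎$$

Put
$$L=\log n,\qquad k=\Big\lfloor\frac{4L}{5\log L}\Big\rfloor,\qquad q=\sqrt{\frac{12\log k}{k}}=\big(\sqrt{15}+o(1)\big)\frac{\log L}{\sqrt L}.$$
Give each arc the colours red, blue and green with probabilities $L^{-1/2}$, $L^{-1/2}$ and $q$ respectively, all independently. An arc may receive several colours.

Since $2L^{-1/2}+q\le p_e$, we may generate the open arcs so that **every coloured arc is allowed**. To do so, open all coloured non-initial arcs, and open each remaining non-initial arc $e$ independently with the probability that brings its total to $p_e$.

For each vertex $r$, fix in advance an ordering $r=v_1,v_2,\dots,v_n$ in which every vertex after the first has an earlier neighbour in $G$. Write $U_j(r)=\{v_1,\dots,v_j\}$.

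**The seed.** Call $r$ a *hub* if $r\to w$ is red and $w\to r$ is blue for every $w\in U_k(r)\setminus\{r\}$. This has probability $L^{-(k-1)}\ge n^{-4/5}$. It depends only on which arcs leaving $r$ are red and which arcs entering $r$ are blue, so these $n$ events are independent. Hence a hub exists with probability at least $1-\exp(-n^{1/5})$.

Condition on a red and blue colouring that has a hub. Fix a hub $r$ and its ordering, and write $U_j=U_j(r)$. The law of the green arcs is unchanged.

The set $U_k$ is saturated. Indeed, for $2\le i\le k$, let $u$ be an earlier neighbour of $v_i$. If $u=r$, then $r\to v_i$ and $v_i\to r$ are initial. Otherwise they are occupied by induction, via $r\to u\to v_i$ and $v_i\to u\to r$. Every other allowed arc $x\to y$ in $U_k$ is then occupied via $x\to r\to y$.

**Growth.** For each $j$ with $k\le j<n$, let $v=v_{j+1}$ and fix a neighbour $u\in U_j$ of $v$ in $G$. Apply Lemma 3 with $U=U_j$ to every $x\in U_j\setminus\{u\}$, and apply it again with all arcs reversed. Since $q^2j\ge12\log j$ for $j\ge k$, the probability that any of the required paths is missing is at most
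$$\sum_{j\ge k}4j^2e^{-q^2j/3}\le\sum_{j\ge k}\frac4{j^2}=o(1).$$

Suppose that all these paths exist and that $U_j$ is saturated. Let $v\to x$ be an allowed arc with $x\in U_j$. If $x=u$, it is initial. Otherwise take the path
$$u=w_0\to w_1\to\dots\to w_h=x$$
from Lemma 3. Its arcs are allowed and lie in $U_j$, so they are occupied. The arc $v\to w_0$ is initial, and every $v\to w_i$ is allowed. Thus $v\to w_1,\dots,v\to w_h$ are occupied in turn, via $v\to w_{i-1}\to w_i$.

The reversed argument occupies every allowed arc $x\to v$ with $x\in U_j$. So $U_{j+1}$ is saturated, and by induction so is $U_n$. This proves part 2 and completes the proof of Theorem 1. ∎

## 4. Supplement: the three regimes on a path

Let $G$ be the path on $1,\dots,n$. Non-initial leftward arcs are open with probability $p_{\rm left}$, and non-initial rightward arcs with probability $p_{\rm right}$. The subcritical and supercritical parts of [5, Theorem 1.2] are special cases of Theorem 1. The remaining part is the following.

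**Proposition 4** ([5, Theorem 1.2(2)]). *For each $\alpha>0$ there are $c>0$ and $\varepsilon\in(0,1)$ with the following property. If $p_{\rm left}\le c/\sqrt{\log n}$ and $p_{\rm right}\ge1-\varepsilon$, then a.a.s., among arcs longer than $\alpha\log n$, no leftward arc is occupied and every open rightward arc is occupied.*

*Proof.* **Leftward arcs.** Run the construction of Lemma 2 on occupied leftward arcs only. If both parents of $e$ are leftward, take the union as before. Otherwise exactly one parent $f$ is leftward, and we put $F_e=F_f$. In this case the interval spanned by $f$ strictly contains the interval spanned by $e$. So $f$ is not initial, and $F_f$ contains both ends of $e$.

The rest of the proof of Lemma 2 is unchanged, and the apexes it finds use only leftward arcs. Thus an occupied leftward arc longer than $k$ yields a $k$-witness that remains one after all open rightward arcs are closed. By (1), with $D=2$ and $k,c$ as in Section 2, this has probability $O(1/n)$.

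**Rightward arcs.** As in [5], we use planar duality, here in the following standard form (see [6, Chapter 2]). Suppose each site of a square in $\mathbb Z^2$ is good or bad. Then either a nearest-neighbour connected set of good sites meets all four sides, or a path of bad sites, with diagonal steps permitted, joins two opposite sides.

Fix a rightward arc and relabel it as $0\to\ell$. Call $(a,b)\in Q=\{0,\dots,\ell\}^2$ *settled* if $a\ge b$ or $a\to b$ is occupied.

A nearest neighbour $(a',b')\in Q$ of a settled pair $(a,b)$ is itself settled, unless $a'\to b'$ is a closed rightward arc. This is immediate if $b'-a'\le1$. Otherwise $a<b$, so $a\to b$ is occupied, and $a'\to b'$ is its composition with an initial arc.

Call a site $(s,m)\in Q$ *bad* if $s\to m$ or $m\to\ell-s$ is a closed rightward arc, and *good* otherwise. Suppose that a connected set of good sites meets all four sides. The pair $(s,m)$ is settled on the side $m=0$, and the pair $(m,\ell-s)$ is settled on the side $m=\ell$. By the previous paragraph, both pairs are settled at every site of the set. At a site with $s=0$, this says that $(0,m)$ and $(m,\ell)$ are settled. Hence $0\to\ell$ is occupied if it is open.

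If there is no such set, duality gives a self-avoiding path of $\ell+1$ bad sites starting on the side $s=0$ or $m=0$. There are at most $2(\ell+1)8^\ell\le16^{\ell+1}$ candidate paths. For each, there are at most $2^{\ell+1}$ ways to specify which arc is closed at each site. An arc is relevant to at most two sites, so each specification requires at least $(\ell+1)/2$ distinct closed rightward arcs. Therefore
$$\mathbb P(0\to\ell\text{ is open but not occupied})\le(32\sqrt\varepsilon\,)^{\ell+1}.$$
Choose $\varepsilon$ so that $32\sqrt\varepsilon=e^{-3/\alpha}$. For $\ell>\alpha\log n$ the bound is at most $n^{-3}$, and there are fewer than $n^2$ arcs. ∎
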